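\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\proj}{\mathrm{Pr}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\N}{\mathcal N}
\newcommand{\ktrack}{\kappa_{\mathrm{track}}}
\newcommand{\kmorse}{\kappa_{\mathrm{Morse}}}

\begin{document}

\title[A short proof of sublinear projection tracking]{A short proof of sublinear projection tracking along WPD elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Yang proved that the word-metric projection to the cyclic subgroup generated by a contracting WPD isometry sublinearly tracks the projection defined by the action, and that the latter is strongly sublinearly contracting in the word metric. We give a short, self-contained proof of their theorem in its full generality. Both conclusions are read off from one inequality, which comes from an elementary covering lemma. The space acted upon need not be geodesic.
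\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
When a finitely generated group acts on a metric space, a cyclic subgroup with quasi-geodesic orbits receives two shortest projections. One is measured in the Cayley graph and the other in the space. For a geometric action on a hyperbolic space they agree up to a bounded error. For a pseudo-Anosov element acting on the curve graph, the contraction theorem of Duchin--Rafi \cite{DR} gives a logarithmic error; see \cite[Corollary 2.5]{DY}.

In a general acylindrically hyperbolic group \cite{Osin}, the link between the two metrics is the WPD condition of Bestvina--Fujiwara \cite{BF}. Sisto \cite{Sisto} turned it into a geometric separation property of the word metric, and variants were developed by Mathieu--Sisto \cite{MS} and Choi \cite{Choi}. Building on Sisto's result, Ding--Yang \cite[Theorem A]{DY} showed that the two projections differ by a sublinear error, with applications to growth functions and to growth rates of quotients. The purpose of this paper is to give a simpler proof of that theorem. We do not revisit the applications.

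Throughout, $G$ is a group with a finite symmetric generating set $S$, word metric $d_S$ and word length $\|\cdot\|_S$. It acts by isometries on a metric space $(X,d_X)$ with basepoint $o$. An element $h\in G$ is \emph{WPD} if, given $r>0$ and $p\in X$, some integer $N>0$ makes the set
\[
\{f\in G:\ d_X(p,fp)\le r,\ d_X(h^Np,fh^Np)\le r\}
\]
finite. Put $H=\langle h\rangle$. The orbit $Ho$ is a \emph{quasi-geodesic} if $i\mapsto h^io$ is a quasi-isometric embedding of $\mathbb Z$. The two projections of $x\in G$ to $H$ are
\[
\proj^S_H(x)=\{a\in H: d_S(x,a)=d_S(x,H)\},\qquad
\proj^X_H(x)=\{a\in H: d_X(xo,ao)=d_X(xo,Ho)\}.
\]

\subsection{Sublinear projection tracking}
A function $\kappa:[0,\infty)\to(0,\infty)$ is \emph{sublinear} if it is non-decreasing and $\kappa(t)/t\to0$ as $t\to\infty$. Write $\proj_{Ho}$ for the shortest projection from $X$ to $Ho$. As in \cite[Definition 2.2]{DY}, the orbit $Ho$ is \emph{$\kappa$-contracting} if, for all $p,q\in X$,
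\[
d_X(p,q)\le d_X(p,Ho)\quad\Longrightarrow\quad
\diam_X\big(\proj_{Ho}(p)\cup\proj_{Ho}(q)\big)\le\kappa(d_X(p,Ho)).
\]
It is \emph{strongly $\kappa$-contracting} if the same holds with the smaller bound $\kappa(d_X(p,q))$.

\begin{mainthm}[Ding--Yang]\label{MainThm}
Let $h\in G$ be a WPD isometry of $X$ whose orbit $Ho$ is a $\kappa$-contracting quasi-geodesic, for some sublinear function $\kappa$.
\begin{enumerate}
\item There is a sublinear function $\ktrack$ such that, for all $x\in G$,
\[
\diam_S\big(\proj^S_H(x)\cup\proj^X_H(x)\big)\le\ktrack(d_S(x,H)).
\]
\item If $Ho$ is strongly $\kappa$-contracting, there is a sublinear function $\kmorse$ such that, for all $x,y\in G$ with $d_S(x,y)\le d_S(x,H)$,
\[
\diam_S\big(\proj^X_H(x)\cup\proj^X_H(y)\big)\le\kmorse(d_S(x,y)).
\]
\end{enumerate}
\end{mainthm}

\begin{rem}
In \cite[Theorem A]{DY}, strong $\kappa$-contraction is assumed for both parts, and \cite[Lemma 4.9]{DY} proves (1) for Morse orbits. The statement above includes this refinement. Indeed, a subset of a geodesic space to which shortest projections exist is Morse if and only if it is $\kappa$-contracting for some sublinear $\kappa$ \cite[Theorem 1.4]{ACGH}. If contraction is defined using almost-shortest projections, as in \cite[\S2.1]{DY}, it implies our hypothesis, because those projection sets contain ours.
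\end{rem}

Both parts follow at once from the next estimate. For (1) we take $y\in H$. For (2), the only case not settled by the hypothesis is $d_X(yo,Ho)=O(d_S(x,y))$.

\begin{prop}\label{MainProp}
Let $h$ be a WPD isometry whose orbit $Ho$ is a $\kappa$-contracting quasi-geodesic, with $\kappa$ sublinear. There is a sublinear function $\sigma$ such that, for all $x,y\in G$ with $d_S(x,y)\le d_S(x,H)$,
\[
\diam_S\big(\proj^X_H(x)\cup\proj^X_H(y)\big)\le\sigma\big(d_S(x,y)+d_X(yo,Ho)\big).
\]
\end{prop}

As a by-product, such an $h$ is a Morse element of $G$ (Corollary \ref{MorseCor}). This was obtained in \cite[Corollary 4.11]{DY} under strong $\kappa$-contraction, and earlier for hyperbolic $X$ in \cite{Sisto} and for proper actions in \cite{ADT}.

\subsection{Strategy of proof}
Cut a word geodesic of length $n$ from $x$ to $y$ into blocks of length $L$, and look at its image in $X$. Away from $Ho$, contraction makes the projection move at speed at most $\epsilon$. Near $Ho$ we use the WPD condition. Apart from a bounded terminal piece of the geodesic, the points of one block that come close to $Ho$ form a set of diameter at most $R$, where $R$ does not depend on $L$. The covering lemma (Lemma \ref{CoverLem}) charges each such set only once, however often the path returns to it. These sets therefore contribute $O(n/L)$, and $L$ is as large as we please.

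The proof in \cite{DY} goes through a generalized Morse lemma \cite[Lemma 4.4]{DY}, which finds linearly many ordered, well-separated points where a path approaches the axis. That lemma requires an analysis of excursions and backtracking, together with an estimate of Cashen--Mackay \cite{CM} on projections to subsegments. Two separate arguments by contradiction and a dyadic subdivision then complete the proof \cite[Lemmas 4.9, 4.10 and 2.4]{DY}. Here the covering lemma and the count of blocks replace all of these steps. We also prove the required separation property directly from the definition of WPD, so the proof of Theorem \ref{MainThm} quotes no outside result.

Several ideas are borrowed. Combining contraction away from the axis with geometric separation near it is due to Sisto \cite[\S4]{Sisto}, and is also the basis of \cite{DY}. Moving along a path in steps equal to the distance from the axis is a standard device; see \cite[Proposition 4.1]{ACGH} and \cite[Lemma 2.12]{DY}. Lemma \ref{SepLem} is a form of \cite[Lemmas 3.3 and 3.4]{Sisto}, and is close to \cite[Lemma 3.2]{Choi} when $X$ is hyperbolic. Its proof adapts Sisto's, and uses the Morse property to pass from $h^N$ to higher powers, as in \cite[Lemma 6.4]{DGO}.

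\subsection{Organization of the paper}
Section \ref{SecPrelim} fixes notation. Section \ref{SecProof} proves the covering lemma, then geometric separation, and finally Proposition \ref{MainProp} and Theorem \ref{MainThm}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Conventions}
From now on $h$ is WPD and $Ho$ is a $\kappa$-contracting quasi-geodesic. We work in $G$, with the left-invariant pseudo-metric
\[
d(x,y)=d_X(xo,yo).
\]
Rescaling $d_X$, and $\kappa$ accordingly, changes neither the projections nor the hypotheses. We may thus assume that $d(1,s)\le1$ for all $s\in S\cup\{h\}$. In particular $d\le d_S$.

Since $Ho$ is a quasi-geodesic, $\tau=\lim_{k\to\infty}d(1,h^k)/k$ is positive. By subadditivity this limit is an infimum. Hence $0<\tau\le1$ and
\begin{equation}\label{eq:axis}
\tau|i-j|\le d(h^i,h^j)\le|i-j|\qquad(i,j\in\mathbb Z).
\end{equation}
It follows that $\proj^X_H(x)$ is never empty, that $\proj^X_H(a)=\{a\}$ for $a\in H$, and that $d_S\le\lambda d$ on $H$, where $\lambda=\|h\|_S/\tau$.

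A \emph{chain} is a sequence $x_0,\dots,x_n$ in $G$ with $d(x_i,x_{i+1})\le1$ for $0\le i<n$. The vertices of a word geodesic form a chain, and so does $g,gh,\dots,gh^k$.

\subsection{Projection distances}
Diameters without a subscript are measured in $d$. Set
\[
\rho(x)=d(x,H),\qquad \N_r=\{x\in G:\rho(x)\le r\},\qquad
\dist(x,y)=\diam\big(\proj^X_H(x)\cup\proj^X_H(y)\big).
\]
The function $\rho$ is $1$-Lipschitz for $d$ and invariant under left multiplication by $H$. The function $\dist$ is symmetric and satisfies the triangle inequality. Since each point of $\proj^X_H(x)$ is at distance $\rho(x)$ from $x$, we have
\begin{equation}\label{eq:near}
|\dist(x,y)-d(x,y)|\le2r\qquad\text{if }x,y\in\N_r.
\end{equation}
The $\kappa$-contraction of $Ho$ gives
\begin{equation}\label{eq:far}
\dist(x,y)\le\kappa(\rho(x))\qquad\text{if }d(x,y)\le\rho(x).
\end{equation}
For each $\epsilon>0$, use sublinearity to fix $r_\epsilon\ge1$ such that $\kappa(t)\le\epsilon\lfloor t\rfloor$ for all $t\ge r_\epsilon$.

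\section{Sublinear projection tracking along WPD elements}\label{SecProof}

\subsection{The covering lemma}
This subsection does not use the WPD condition.

\begin{lem}[Covering lemma]\label{CoverLem}
Let $\epsilon>0$, $r\ge r_\epsilon$ and $R\ge0$. Let $x_0,\dots,x_n$ be a chain whose terms in $\N_r$ are covered by $m$ subsets of $\N_r$, each of diameter at most $R$. Then
\[
\dist(x_0,x_n)\le\epsilon\big(n+\rho(x_n)\big)+m(R+5r).
\]
\end{lem}

\begin{proof}
Put $x_i=x_n$ for $i>n$. Starting at the index $0$, we jump forward by the rules below until the index exceeds $n$. The \emph{cost} of a jump from $i$ to $i'$ is $\dist(x_i,x_{i'})$, so $\dist(x_0,x_n)$ is at most the total cost. Let $i\le n$ be the current index.

\medskip
\noindent\textbf{Case 1: $x_i\notin\N_r$.} Jump to $i+k$, where $k=\lfloor\rho(x_i)\rfloor\ge1$. By \eqref{eq:far}, the cost is at most $\kappa(\rho(x_i))\le\epsilon k$. Since $\rho(x_i)\le(n-i)+\rho(x_n)$, the interval $[i,i+k]$ lies in $[0,n+\rho(x_n)]$. The intervals of different jumps have disjoint interiors, so these jumps cost at most $\epsilon(n+\rho(x_n))$ in total.

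\medskip
\noindent\textbf{Case 2: $x_i\in\N_r$.} Choose a set $U$ of the cover containing $x_i$, let $j\le n$ be the last index with $x_j\in U$, and jump to $j+1$. Then $d(x_i,x_{j+1})\le R+1$, and both points lie in $\N_{r+1}$. By \eqref{eq:near}, the cost is at most $R+2r+3\le R+5r$. The set $U$ can never be chosen again, so there are at most $m$ such jumps.
\end{proof}

A first consequence is the only instance of the Morse property that we need.

\begin{cor}\label{ConvexCor}
For every $r>0$ there is $r'\ge r$ such that, if $g,gh^k\in\N_r$, then $gh^i\in\N_{r'}$ for all $0\le i\le k$.
\end{cor}

\begin{proof}
We may assume $r\ge r_{\tau/2}$. Let $x$ and $xh^l$ be successive visits of the chain $g,gh,\dots,gh^k$ to $\N_r$. Apply Lemma \ref{CoverLem} to the subchain between them, with $\epsilon=\tau/2$, $m=2$ and $R=0$. Together with \eqref{eq:axis} and \eqref{eq:near}, this gives
\[
\tau l\le d(x,xh^l)\le\dist(x,xh^l)+2r\le\tfrac{\tau}{2}(l+r)+12r.
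\]
Thus $l\le25r/\tau$, and $r'=r+25r/\tau$ works.
\end{proof}

\subsection{Geometric separation}
The WPD condition enters only through the next lemma. Note that $R$ is chosen before $L$.

\begin{lem}\label{SepLem}
For every $r>0$ there is $R>0$ with the following property. For every $L>0$ there is an integer $M>0$ such that, for all $x,y\in\N_r$,
\[
d_S(x,y)\le L\ \text{ and }\ d_S(x,H)\ge M\quad\Longrightarrow\quad d(x,y)\le R.
\]
\end{lem}

\begin{proof}
Let $r'$ be given by Corollary \ref{ConvexCor} for the radius $2r$. By the WPD condition at $o$, there is $N>0$ such that
\[
F=\{f\in G:\ d(1,f)\le2r',\ d(h^N,fh^N)\le2r'\}
\]
is finite. We first check that
\[
E=\{g\in G:\ d(1,g)\le r',\ gh^N\in\N_{r'}\}
\]
is finite. For each $g\in E$ choose $j$ with $d(gh^N,h^j)\le r'$. By \eqref{eq:axis}, $\tau|j|\le d(1,h^j)\le N+2r'$, so only finitely many $j$ occur. If $g,g'\in E$ have the same $j$, then $g^{-1}g'\in F$. Hence $E$ is finite.

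Any $g$ with $g,gh^N\in\N_{r'}$ can be moved into $E$ by left multiplication by an element of $H$. So Corollary \ref{ConvexCor} gives
\begin{equation}\label{eq:HE}
g,gh^k\in\N_{2r}\ \text{ for some }k\ge N\quad\Longrightarrow\quad g\in HE.
\end{equation}

Set $R=N+2r$. For $w\in G$ with $d(1,w)>R$, let
\[
B_w=\{x\in G:\ x,xw\in\N_r\}.
\]
We claim that $d_S(\cdot,H)$ is bounded on $B_w$. We may assume that $B_w$ is non-empty. Fix $z\in B_w$, and fix $a,b\in H$ with $d(z,a)\le r$ and $d(zw,b)\le r$. Then $d(a,b)>N$, so by \eqref{eq:axis} we can write $\{a,b\}=\{c,ch^k\}$ with $c\in H$ and $k>N$. For any $x\in B_w$, the points $xz^{-1}a$ and $xz^{-1}b$ are within $d$-distance $r$ of $x$ and $xw$ respectively, so both lie in $\N_{2r}$. Applying \eqref{eq:HE} to $g=xz^{-1}c$ yields $x\in HEc^{-1}z$. The set $Ec^{-1}z$ is finite and independent of $x$, which proves the claim.

Finally, choose $M$ larger than the bounds obtained for the finitely many $w$ with $\|w\|_S\le L$ and $d(1,w)>R$. If $x,y\in\N_r$ satisfy $d_S(x,y)\le L$ and $d(x,y)>R$, then $w=x^{-1}y$ is one of these elements and $x\in B_w$. Hence $d_S(x,H)<M$.
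\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}

\begin{proof}[Proof of Proposition \ref{MainProp}]
Fix $\epsilon>0$ and put $r=r_\epsilon$. Take $R$ from Lemma \ref{SepLem}, set $L=(R+5r)/\epsilon$, and take the corresponding $M$.

Suppose that $n=d_S(x,y)\le d_S(x,H)$, and let $x=x_0,\dots,x_n=y$ be a word geodesic. Then $d_S(x_i,H)\ge n-i$ for every $i$. Group the vertices $x_i\in\N_r$ with $i\le n-M$ according to the value of $\lfloor i/L\rfloor$. There are at most $n/L+1$ groups, and each has diameter at most $R$ by Lemma \ref{SepLem}. At most $M$ other vertices lie in $\N_r$, and we cover them by singletons. Lemma \ref{CoverLem} now gives
\[
\dist(x,y)\le\epsilon\big(n+\rho(y)\big)+\Big(\frac nL+1+M\Big)\epsilon L
\le2\epsilon\big(n+\rho(y)\big)+C_\epsilon,
\]
where $C_\epsilon=\epsilon L(M+1)$ does not depend on $x$ or $y$. Since $d_S\le\lambda d$ on $H$, the required inequality holds with
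\[
\sigma(t)=1+\lambda\inf_{\epsilon>0}\,(2\epsilon t+C_\epsilon).
\]
This function is positive and non-decreasing, and $\limsup_{t\to\infty}\sigma(t)/t\le2\lambda\epsilon$ for every $\epsilon>0$. So it is sublinear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
(1) Let $y\in\proj^S_H(x)$. Then $d_S(x,y)=d_S(x,H)$, $\rho(y)=0$ and $\proj^X_H(y)=\{y\}$. By Proposition \ref{MainProp},
\begin{equation}\label{eq:track}
\diam_S\big(\proj^X_H(x)\cup\{y\}\big)\le\sigma(d_S(x,H)).
\end{equation}
This holds for every $y\in\proj^S_H(x)$, so we may take $\ktrack=2\sigma$.

(2) Let $n=d_S(x,y)\le d_S(x,H)$. If $\rho(y)\le n$, Proposition \ref{MainProp} bounds the diameter in question by $\sigma(2n)$. Otherwise $d(x,y)\le n<\rho(y)$, and strong $\kappa$-contraction at $yo$ bounds it by $\lambda\kappa(n)$. So we may take $\kmorse(t)=\sigma(2t)+\lambda\kappa(t)$.
\end{proof}

We close with the by-product mentioned in the introduction.

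\begin{cor}\label{MorseCor}
A WPD isometry whose orbit is a $\kappa$-contracting quasi-geodesic, with $\kappa$ sublinear, is a Morse element of $G$.
\end{cor}

\begin{proof}
The subgroup $H$ is undistorted, by \eqref{eq:axis} and $d\le d_S$. Suppose that $d_S(x,y)\le D:=d_S(x,H)$. Then $\rho(y)\le d_S(y,H)\le2D$, so Proposition \ref{MainProp} and \eqref{eq:track} give
\[
\diam_S\big(\proj^S_H(x)\cup\proj^S_H(y)\big)\le3\sigma(3D).
\]
Hence \eqref{eq:near}, \eqref{eq:far} and Lemma \ref{CoverLem} hold with $d_S$, $\proj^S_H$ and $3\sigma(3t)$ in place of $d$, $\proj^X_H$ and $\kappa(t)$. Given $c\ge1$, put $r=r_{1/(2c)}$ for these data.

It suffices to test the Morse property on edge paths with endpoints in $H$ in which every subpath of length $l$ has endpoints at least $l/c-1$ apart. As in Corollary \ref{ConvexCor}, the length $l$ between two successive visits of such a path to the $r$-neighborhood of $H$ satisfies
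\[
\frac lc-1\le\frac{l+r}{2c}+12r.
\]
This bounds $l$, so the path stays in a neighborhood of $H$ whose radius depends only on $c$.
\end{proof}

\end{document}
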